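\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bm}{\mathbf m}
\newcommand{\ddiv}{\operatorname{div}_v}
\newcommand{\jv}{\langle v\rangle}
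\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bounce-back and general scattering boundary conditions]{Kinetic Fokker--Planck equations with bounce-back\\ and general scattering boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary behavior, to all orders, of solutions to linear kinetic Fokker--Planck equations with smooth coefficients. The wall may act by any combination of specular reflection, bounce-back, and scattering by a smooth kernel. This includes the in-flow, diffuse, Maxwell and Cercignani--Lampis conditions. Solutions are smooth in all tangential directions and have a complete asymptotic expansion at the grazing set, with explicit exponents. In particular, the optimal regularity for bounce-back is $C^{1,1}$, which answers a question of Kim and Weidner. A wall that bounces back a fraction $\beta\in(0,1)$ of the particles and reflects the others specularly gives only the H\"older exponent $\frac3\pi\arccos(\frac12-\beta)-1$. The exponents are attained for every operator and in every smooth domain.
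\end{abstract}

\maketitle

\section{Introduction}

This article describes the singularities that a wall creates in solutions of
\begin{equation}\label{eq:PDE}
Pf:=\partial_tf+v\cdot\nabla_xf-\ddiv(A\nabla_vf)-B\cdot\nabla_vf=F\quad\text{in }(0,T)\times\Omega\times\R^n,
\end{equation}
where $\Omega\subset\R^n$ is bounded and smooth and $n\ge2$. Equation \eqref{eq:PDE} is the linear model for the Landau equation. In the interior its solutions are smooth. At the boundary they are not, and how much regularity survives depends on the law by which the wall returns particles to the gas.

Let $n_x$ be the outer unit normal. We write $\gamma_+$, $\gamma_-$ and $\gamma_0$ for the outgoing, incoming and grazing parts of $\gamma=(0,T)\times\partial\Omega\times\R^n$, on which $v\cdot n_x$ is positive, negative and zero. Kinetic theory uses two local laws, specular reflection and bounce-back,
\[
\cR f(t,x,v)=f(t,x,v-2(v\cdot n_x)n_x),\qquad \cB f(t,x,v)=f(t,x,-v),
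\]
and nonlocal laws given by a scattering kernel,
\[
\cK f(t,x,v)=\int_{\R^n}k(t,x,v,v_*)f(t,x,v_*)(v_*\cdot n_x)_+\,dv_* .
\]
If $k=\cM(t,x,v)$ is a wall Maxwellian, then $\cK$ is the diffuse reflection operator $\cN$. A more realistic kernel was proposed by Cercignani and Lampis \cite{CL71}. In-flow, specular reflection, diffuse reflection and bounce-back are the four standard boundary conditions of the subject, see \cite{Guo10,OS24}.

The study of boundary regularity for \eqref{eq:PDE} includes the one-dimensional analysis of \cite{HJV14}, the subelliptic estimates of \cite{Nie18}, and the H\"older estimates of \cite{Sil22,Zhu24}. The optimal regularity, measured in kinetic H\"older spaces, was found recently in three cases. Put
\[
\lambda(\kappa)=\tfrac3\pi\arccos\big(\tfrac\kappa2\big)-1,\qquad \kappa\in[-1,1],
\]
so that $\lambda$ decreases from $\lambda(-1)=1$ through $\lambda(0)=\frac12$ to $\lambda(1)=0$.
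\begin{itemize}
\item Specular reflection gives $C^{4,1}$, by Ros-Oton and Weidner \cite{RW25}.
\item In-flow and diffuse reflection give $C^{1/2}$, by Kim and Weidner \cite{KW26a}. Expansions of finite order at $\gamma_0$ are obtained there and in \cite{KW26b}.
\item Maxwell's law $f=\alpha\cR f+(1-\alpha)\cN f$ with $0<\alpha<1$ gives $C^{\lambda(\alpha)}$, by Kim and Weidner \cite{KW26c}.
\end{itemize}
Each of these results has its own Liouville theorem and blow-up argument. For bounce-back, \cite[Theorem 4.7]{KW26c} proves local boundedness, and \cite[Remark 1.4]{KW26c} poses the optimal regularity as an open problem. We solve this problem for smooth coefficients, as part of the answer to a broader question:
\begin{center}
\emph{Given the wall law, what are all the singular terms of a solution at the grazing set?}
\end{center}

\subsection{Bounce-back condition}
The standing assumptions, the definition of weak solutions and the kinetic H\"older spaces are collected in Section \ref{sec:prelim}. In short, the data are smooth, the solution decays rapidly in $v$, and the ellipticity of $A$ may degenerate polynomially as $|v|\to\infty$. The subscript ``loc'' refers to compact subsets of $(0,T)\times\overline\Omega\times\R^n$.

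\begin{theorem}\label{thm:bb}
Let $\beta\in[0,1]$, and let $f$ be a weak solution of \eqref{eq:PDE} with $f=\beta\cB f+(1-\beta)\cN f$ on $\gamma_-$. Then $f$ is smooth away from $\gamma_0$, and the following hold.
\begin{itemize}
\item[(i)] If $\beta<1$, then $f\in C^{\lambda(\beta)}_\loc$.
\item[(ii)] If $\beta=1$, then $f\in C^{1,1}_\loc$. Moreover, $D_v^2f$ and $(\partial_t+v\cdot\nabla_x)f$ are locally bounded.
\end{itemize}
Both statements are optimal. For all $\Omega,A,B$ and $\beta$ there are a smooth $F$ and a solution that lies in no $C^{\lambda(\beta)+\eps}_\loc$ in case \textup{(i)}, and whose $D_v^2f$ is discontinuous at $\gamma_0$ in case \textup{(ii)}.
\end{theorem}

Thus bounce-back has a regularity of its own, strictly between those of diffuse and specular reflection. The singularity does not need curvature or a source term. For Kolmogorov's equation with $F=0$ near a flat wall, $\partial_{v_n}^2f$ jumps across $\gamma_0$ by exactly $6\,|v'\cdot\nabla_{x'}f|$, see Remark \ref{rem:jump}.

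\subsection{General boundary conditions}
Theorem \ref{thm:bb} is a special case of a result for the law
\begin{equation}\label{eq:BC}
f=\alpha\cR f+\beta\cB f+\cK f+g\quad\text{on }\gamma_-.
\end{equation}
Here $\alpha,\beta\ge0$ are constants with $\alpha+\beta\le1$. If $\alpha+\beta=1$, all particles are reflected by the local laws, and we require $\cK=0$ and $g=0$. Otherwise $k$ is any smooth kernel that satisfies the growth condition \eqref{eq:kernel}. It need not be positive, normalized or small.

\begin{theorem}\label{thm:gen}
Let $f$ be a weak solution of \eqref{eq:PDE}, \eqref{eq:BC}. Then $f$ is smooth away from $\gamma_0$, and the following hold.
\begin{itemize}
\item[(i)] If $\alpha+\beta<1$, then $f\in C^{\lambda(\alpha+\beta)}_\loc$.
\item[(ii)] If $\alpha+\beta=1$ and $0<\beta<1$, then $f\in C^{\lambda(\alpha-\beta)}_\loc$.
\item[(iii)] If $\beta=1$, then $f\in C^{1,1}_\loc$, and $D_v^2f$ and $(\partial_t+v\cdot\nabla_x)f$ are locally bounded.
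\end{itemize}
On each compact set, the corresponding norm of $f$ is at most
\[
C\big(\|\jv^Nf\|_{L^2}+\|\jv^NF\|_{C^N}+\|\jv^Ng\|_{C^N}\big),
\]
with $C$ and $N$ independent of $f,F,g$. For all $\Omega,A,B,\alpha,\beta,k$ as above, the regularity is optimal in the class of smooth $F$ and $g$, in the sense of Theorem \ref{thm:bb}.
\end{theorem}

The only law of the form \eqref{eq:BC} not listed is pure specular reflection, whose exponent is known from \cite{RW25}. Part (i) shows that the kernel has no influence on the exponent. For instance, the Cercignani--Lampis law gives $C^{1/2}$ for all accommodation coefficients $r_\perp\in(0,1]$ and $r_\parallel\in(0,2)$. Part (ii) shows that mixing two laws can be much worse than using either. Specular reflection gives $C^{4,1}$ and bounce-back gives $C^{1,1}$, but an equal mixture gives only $C^{1/2}$, and the exponent tends to $0$ as $\beta\searrow0$.

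These exponents are the first entries of a complete expansion. To state it we use boundary normal coordinates (Section \ref{sub:flat}), in which $x_n$ is the distance to the wall and $v_n$ is the inward normal velocity. Write
\[
p=(t,x',v'),\qquad r=(x_n^2+v_n^6)^{1/6}.
\]
Then $p$ parametrizes $\gamma_0$, and $r$ is comparable to the kinetic distance to $\gamma_0$. We say that $u\in\cA^\mu$ if $u$ is smooth for $x_n\ge0$ and small $r>0$, and if for all $\bm,i,j$, locally uniformly in $p$,
\begin{equation}\label{eq:Amu}
|\partial_p^{\bm}\partial_{x_n}^i\partial_{v_n}^ju|\le C\,r^{\mu-3i-j}.
\end{equation}
A function is \emph{homogeneous of degree $\nu$} if it is smooth for $x_n\geq0$, $r>0$, and $u(p,s^3x_n,sv_n)=s^\nu u(p,x_n,v_n)$ for $s>0$. It is \emph{log-homogeneous of degree $\nu$} if it is a polynomial in $\log r$ whose coefficients are homogeneous of degree $\nu$.

\begin{theorem}\label{thm:exp}
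Let $f$ be a weak solution of \eqref{eq:PDE}, \eqref{eq:BC}. Put $\lambda_\pm=\lambda(\alpha\pm\beta)$ and
\[
\cE=\{0,\ \lambda_+,\ \lambda_-,\ 4-\lambda_+,\ 4-\lambda_-\}+\N_0 .
\]
In every boundary chart there are log-homogeneous functions $f_{[\nu]}$ of degree $\nu\in\cE$ such that
\[
f-\sum_{\nu\in\cE,\ \nu<\mu}f_{[\nu]}\in\cA^\mu\qquad\text{for every }\mu\notin\cE .
\]
\end{theorem}

Since \eqref{eq:Amu} allows arbitrary derivatives in $p$, the solution is smooth along the grazing set, and all singularities occur in the two variables $(x_n,v_n)$. The first terms are computed in \eqref{eq:first} and \eqref{eq:second}.

Let us be precise about the scope. Theorem \ref{thm:gen}(i) with $\beta=0$ and a diffuse kernel recovers the exponents of \cite{KW26a,KW26c}. Those papers also treat coefficients of limited regularity, and \cite{KW26c} treats super-elastic reflection. We do neither, and we prove nothing about nonlinear equations. The exponent $\lambda(\alpha)/2$ for $\alpha\in[0,1]$ had also appeared in physics, as the persistence exponent of a randomly accelerated particle with partial survival \cite{Bur00,DGL01}.

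\subsection{Strategy of the proof}
A kinetic cylinder of radius $\varrho$ at a grazing point $(t_0,x_0,v_0)$ is a tube of width $\varrho^3$ around the line $x_0+(t-t_0)v_0$. Bounce-back couples the solution there to velocities near $-v_0$, whose cylinders follow the line $x_0-(t-t_0)v_0$. The two lines separate by $\varrho^2|v_0|$, which is much larger than $\varrho^3$. So the boundary condition is not compatible with the kinetic rescaling on which the arguments of \cite{RW25,KW26a,KW26c} are built. We remove the tangential variables before rescaling.

\subsubsection{Tangential smoothness}
Euclidean translations in $(t,x')$ commute with $\cR$, with $\cB$ and with the transport operator. We alternate a Caccioppoli inequality and a transfer of regularity lemma, gaining a fixed fraction of a derivative each time, in the manner of Kohn's proof of H\"ormander's theorem \cite{Koh73}. The transfer of regularity is of the type of \cite{Bou02}. Its proof extends the solution by zero across the wall, an idea we take from \cite[Section 3]{KW26c}. The kernel is of lower order, because the outgoing trace away from $\gamma_0$ can be estimated without any boundary condition. Tangential differentiation has also been used for diffuse reflection in \cite{KW26a,KW26c} and, for the Landau equation near equilibrium, in \cite{KS26}.

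\subsubsection{The model problem}
Once $f$ is smooth in $p$, the mismatch of the cylinders is harmless, and $p$ is merely a parameter. After normalizing $x_n$, the leading part of $P$ is $v_n\partial_{x_n}-\partial_{v_n}^2$. The even and odd parts of the solution in $v'$ then satisfy
\[
u(0,v_n)=\kappa\,u(0,-v_n)+\text{smooth data},\qquad\kappa=\alpha\pm\beta .
\]
We treat this problem by the Mellin transform, following Kondrat'ev's method for conical points \cite{Kon67}. The exponents are the roots of $2\cos\frac{\pi(\lambda+1)}3=\kappa$. For bounce-back, $\kappa=\pm1$, and the first roots $0$ and $1$ belong to the polynomials $1$ and $v_n$. The first singularity is then forced by the odd part of the source, at order two.

\subsection{Outline}
Section \ref{sec:prelim} contains the setting and two basic tools. Tangential smoothness is proved in Section \ref{sec:tan}, and scale invariant estimates near $\gamma_0$ in Section \ref{sec:scale}. Section \ref{sec:model} solves the model problem. The main theorems are proved in Section \ref{sec:main}.

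\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}
Let $\jv=(1+|v|^2)^{1/2}$. The matrix $A$ is symmetric, and $A\ge c\jv^{-m}I$ for some $c>0$ and $m\ge0$. The coefficients $A,B$ are smooth up to the boundary, and each of their derivatives is bounded by some power of $\jv$. The functions $F$ and $g$ are smooth up to the boundary of their domains, and each of their derivatives is $O(\jv^{-N})$ for all $N$. The kernel $k$ is smooth, and for every derivative $\partial$ and every $N$ there are $C,M$ with
\begin{equation}\label{eq:kernel}
|\partial k(t,x,v,v_*)|\le C\jv^{-N}\langle v_*\rangle^{M}.
\end{equation}
Wall Maxwellians with a smooth positive temperature $\theta(t,x)$ satisfy \eqref{eq:kernel}. So does the Cercignani--Lampis kernel, which up to normalization is
\[
\exp\Big(-\frac{|v_\parallel-(1-r_\parallel)v_{*\parallel}|^2}{2\theta r_\parallel(2-r_\parallel)}-\frac{v_\perp^2+(1-r_\perp)v_{*\perp}^2}{2\theta r_\perp}\Big)\,I_0\Big(\frac{\sqrt{1-r_\perp}\,v_\perp v_{*\perp}}{\theta r_\perp}\Big),
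\]
because all derivatives of the Bessel function $I_0(s)$ are bounded by $e^{|s|}$.

\begin{definition}
A function $f$ is a \emph{weak solution} of \eqref{eq:PDE}, \eqref{eq:BC} if $\jv^Nf$ and $\jv^N\nabla_vf$ are square integrable for every $N$, equation \eqref{eq:PDE} holds in distributions, and the trace of $f$, given by Lemma \ref{lem:trace}, satisfies \eqref{eq:BC} almost everywhere.
\end{definition}

Unless stated otherwise, $C^l$ with integer $l$ is the Euclidean space. The kinetic H\"older spaces are defined by means of
\[
d=d(z,z_1)=|t-t_1|^{1/2}+|x-x_1-(t-t_1)v_1|^{1/3}+|v-v_1|,\qquad z=(t,x,v).
\]
For $0<\lambda<1$, a bounded function $f$ is in $C^\lambda$ if $|f(z)-f(z_1)|\le Cd^\lambda$. It is in $C^{1,1}$ if $|f(z)-f(z_1)-\nabla_vf(z_1)\cdot(v-v_1)|\le Cd^2$.

\subsection{Boundary normal coordinates}\label{sub:flat}
Let $\psi$ parametrize a piece of $\partial\Omega$ and put $\Phi(y)=\psi(y')-y_nn_{\psi(y')}$. We substitute $x=\Phi(y)$ and $v=D\Phi(y)w$. Then $v\cdot\nabla_x$ becomes
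\[
w\cdot\nabla_y-\big(D\Phi^{-1}D^2\Phi(w,w)\big)\cdot\nabla_w,
\]
and $A$ becomes $D\Phi^{-1}AD\Phi^{-T}$. At the wall, $v\cdot n_x=-w_n$. Hence the form of \eqref{eq:PDE}, \eqref{eq:BC} and all the assumptions are preserved. For bounded velocities, $d$ changes by a bounded factor and $w-w_1=D\Phi(y_1)^{-1}(v-v_1)+O(d^2)$, so the spaces $C^\lambda$ and $C^{1,1}$ are preserved too.

We rename $(y,w)$ as $(x,v)$. From now on the domain is a piece of $\{x_n>0\}$, called a chart, and
\[
\gamma_\mp=\{x_n=0,\ \pm v_n>0\},\qquad\cR f(v)=f(v',-v_n),\qquad\cB f(v)=f(-v',-v_n).
\]
A \emph{cutoff} is a smooth function $\zeta(t,x)$ with compact support in the chart. It need not vanish on $\{x_n=0\}$. Multiplication by a cutoff commutes with $\cR$, $\cB$ and $\cK$.

We write $q=(t,x')$ and regard $q$ as a point of a large torus $\T^n$. When working with $\zeta f$, we modify $A,B,k$ outside a neighborhood of $\operatorname{supp}\zeta$, so that they satisfy our assumptions on all of
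\[
\mathbb D=\T^n_q\times(0,\infty)_{x_n}\times\R^n_v .
\]

\subsection{Traces and the chain rule}
Let $Y=\partial_t+v\cdot\nabla_x$ and $\|u\|_N=\|\jv^Nu\|_{L^2(\mathbb D)}$. Let $\cH$ be the space of functions for which all these norms are finite. We write $u\in\cX$ if $u,\nabla_vu\in\cH$ and
\begin{equation}\label{eq:Yu}
Yu=\ddiv G+H\qquad\text{for some }G,H\in\cH .
\end{equation}
We write $u\in\cX_\loc$ if $\zeta u\in\cX$ for every cutoff. Weak solutions belong to $\cX_\loc$. The next lemma is a version of the trace theory of \cite{Sil22}; sharper results are in \cite{NV26}. Integrals over $\gamma=\{x_n=0\}$ are with respect to $dq\,dv$.

\begin{lemma}\label{lem:trace}
Every $u\in\cX$ has a trace on $\gamma$, and
\begin{equation}\label{eq:trace}
\int_\gamma u^2v_n^2\jv^{2N}\le C\big(\|u\|_{N+1}^2+\|\nabla_vu\|_{N+1}^2+\|G\|_{N+1}^2+\|H\|_{N+1}^2\big).
\end{equation}
The extension of $u$ by zero satisfies \eqref{eq:Yu} with the additional source $v_nu|_\gamma\,\delta_{\{x_n=0\}}$.

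Let $\varphi\in C^2(\R)$ have $\varphi(0)=\varphi'(0)=0$ and bounded $\varphi''$. Let $\omega(v)$ be $C^1$, with $\omega$ and $\nabla\omega$ of polynomial growth. If $\varphi'$ is bounded, or if $|\omega|\le C|v_n|\jv^M$, then
\begin{equation}\label{eq:chain}
\int_{\mathbb D}G\cdot\big(\varphi''(u)\,\omega\nabla_vu+\varphi'(u)\nabla\omega\big)=\int_\gamma\varphi(u)\,\omega\,v_n+\int_{\mathbb D}H\varphi'(u)\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
Mollify in $(t,x)$ with a kernel supported in $\{x_n<0\}$. This commutes with $Y$ and $\nabla_v$. The mollified functions $u_\eps$ are smooth in $(t,x)$ up to $x_n=0$, with values in weighted $H^1_v$, so they satisfy \eqref{eq:chain} without any restriction on $\varphi'$ or $\omega/v_n$. Taking $\varphi(s)=s^2$ and $\omega=v_n\jv^{2N}$ gives \eqref{eq:trace} for $u_\eps$ and for $u_\eps-u_{\eps'}$. Hence the traces converge in $L^2(\gamma,v_n^2\jv^{2N})$ for every $N$. By Cauchy--Schwarz they also converge in $L^1(\gamma,|v_n|\jv^N)$. These two convergences allow us to pass to the limit in \eqref{eq:chain} and in the equation for the extension.
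\end{proof}

The trace commutes with Fourier multipliers in $q$ and with translations in $v'$. By \eqref{eq:trace} it is continuous under weak convergence of $u,\nabla_vu,G,H$.

\subsection{Estimates away from the grazing set}
We use the following known result, which is valid for $n\ge1$.

\begin{lemma}\label{lem:away}
Let $U'\Subset U$ be bounded, relatively open subsets of $\{x_n\ge0\}$ with $U\cap\gamma_0=\emptyset$. Let $u,\nabla_vu\in L^2(U)$, and suppose that $Pu$ is smooth on $U$ and the trace of $u$ is smooth on $U\cap\gamma_-$. Then $u$ is smooth on $U$, and for each $l$ there is $l'$ such that
\[
\|u\|_{C^l(U')}\le C\big(\|u\|_{L^2(U)}+\|Pu\|_{C^{l'}(U)}+\|u\|_{C^{l'}(U\cap\gamma_-)}\big).
\]
The constant depends only on $l,U,U'$, and on the ellipticity and the $C^{l'}$ norms of the coefficients on $U$.
\end{lemma}

This is the combination of the local $L^\infty$ bound and the Schauder estimates in \cite[Lemmas 2.3 and 2.4]{KW26c}, which go back to \cite{Sil22,RW25,KW26a}. One covers $U'$ by kinetic cylinders and compares kinetic and Euclidean norms, allowing a loss of derivatives. No boundary data are needed on $\gamma_+$.

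\section{Tangential regularity}\label{sec:tan}

In this section we prove that a weak solution can be differentiated any number of times in $p=(t,x',v')$ without leaving the energy space. Let $\Lambda=\langle D_q\rangle$.

\subsection{Transfer of regularity}
The first lemma uses no boundary condition.

\begin{lemma}\label{lem:transfer}
If $u\in\cX$, then $\Lambda^\delta u\in\cH$ for $\delta=\frac1{24}$.
\end{lemma}

\begin{proof}
The space $\cX$ is stable under multiplication by $\jv^N$, so it suffices to show that $\Lambda^\delta u\in L^2$. Extend $u$ by zero and take the Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$. Put $R=|(\tau,\xi)|$, $\vartheta=\tau+v\cdot\xi$, and $b=v_nu|_\gamma\in L^2(\gamma)$. Then
\[
i\vartheta\hat u=\ddiv\hat G+\hat H+\hat b,
\]
where $\hat b$ does not depend on $\xi_n$. Fix $(\tau,\xi)$ with $R\ge64$. With norms taken in $L^2_v$, let
\[
E=\|\jv\hat u\|^2+\|\nabla_v\hat u\|^2+\|\hat G\|^2+\|\hat H\|^2 .
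\]
The function $\vartheta/(\vartheta^2+R^{4/3})$ is bounded by $R^{-2/3}$, and its gradient in $v$ by $R^{-1/3}$. Testing with this function times $\overline{\hat u}$ gives
\[
\int\frac{\vartheta^2}{\vartheta^2+R^{4/3}}|\hat u|^2\,dv\le CR^{-1/3}E+R^{-2/3}\|\hat b\|\|\hat u\| .
\]
For the complementary part we claim that
\[
\int\frac{R^{4/3}}{\vartheta^2+R^{4/3}}|\hat u|^2\,dv\le CR^{-1/6}E .
\]
If $|\xi|\ge R^{5/6}$, the integral of the weight along any line parallel to $\xi$ is $\pi R^{2/3}/|\xi|\le\pi R^{-1/6}$, and we use $H^1(\R)\subset L^\infty(\R)$ on that line. If $|\xi|<R^{5/6}$, then $|\tau|\ge R/2$, so $|\vartheta|\ge R/4$ unless $|v|\ge R^{1/6}/4$. The claim follows in both cases.

Adding the two bounds, we obtain
\[
R^{1/12}\|\hat u\|^2\le CE+R^{-7/6}\|\hat b\|^2 .
\]
The integral of $R^{-7/6}$ in $\xi_n$ over $\{R\ge64\}$ is bounded uniformly in $(\tau,\xi')$. Plancherel's theorem concludes the proof.
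\end{proof}

\subsection{A Caccioppoli inequality}
We allow a negative bounce-back coefficient, since differentiation in $v'$ changes its sign.

\begin{lemma}\label{lem:cacc}
Let $\alpha_1,\alpha_2\in\R$ and $\sigma=|\alpha_1|+|\alpha_2|\le1$. Let $u\in\cX$ and $G,H\in\cH$ satisfy
\[
Pu=\ddiv G+H\ \text{ in }\mathbb D,\qquad u=\alpha_1\cR u+\alpha_2\cB u+\cK u+h\ \text{ on }\gamma_-,
\]
with $\cK=0$ and $h=0$ if $\sigma=1$. For every $N$ there are $C$ and $M$ such that
\[
\|\nabla_vu\|_N^2\le C D_M,\qquad D_M:=\|u\|_M^2+\|G\|_M^2+\|H\|_M^2+\|\jv^Mh\|_{L^2(\gamma_-)}^2 .
\]
They depend only on $N,\sigma$, the ellipticity of $A$, and the bounds on $A,B,k$.
\end{lemma}

\begin{proof}
We let $M$ increase from line to line. By \eqref{eq:chain},
\begin{equation}\label{eq:energy}
\int\varphi''(u)\,\omega A\nabla_vu\cdot\nabla_vu=\int_\gamma\varphi(u)\,\omega\,v_n+\int I_\varphi,
\end{equation}
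where
\[
I_\varphi=-\varphi''(u)\,\omega\,G\cdot\nabla_vu-\varphi'(u)(A\nabla_vu+G)\cdot\nabla\omega+\varphi'(u)\,\omega\,(B\cdot\nabla_vu+H).
\]
Suppose that $\varphi(s)=s^2$, $\omega\ge0$, and $|\nabla\omega|^2\le C\jv^M\omega$. Then Young's inequality gives
\begin{equation}\label{eq:young}
\int I_\varphi\le\int\omega A\nabla_vu\cdot\nabla_vu+CD_M .
\end{equation}

\emph{Step 1: the outgoing trace.} Take $\varphi(s)=s^2$ and $\omega=(v_n)_-^2\jv^{L'}$, which vanishes on $\gamma_-$. From \eqref{eq:energy} and \eqref{eq:young} we get, for every $L'$,
\begin{equation}\label{eq:out}
\int_{\gamma_+}u^2|v_n|^3\jv^{L'}\le CD_M .
\end{equation}

\emph{Step 2: the boundary condition.} Take $\omega=\jv^{N_1}$, with $N_1$ large. As in \cite[Section 4]{KW26c}, we approximate $s^2$ by convex functions of linear growth, here
\[
\varphi_j(s)=2j^2\big(\sqrt{1+s^2/j^2}-1\big)\le s^2 .
\]
Since $\varphi_j$ is even and convex, on $\gamma_-$ we have
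\[
\varphi_j(u)\le|\alpha_1|\varphi_j(\cR u)+|\alpha_2|\varphi_j(\cB u)+\frac{|\cK u+h|^2}{1-\sigma},
\]
where the last term is absent if $\sigma=1$. Both reflections preserve the measure $\omega|v_n|\,dv$. So the first two terms are compensated by the integral over $\gamma_+$ in \eqref{eq:energy}. Let $j\to\infty$ in the interior integrals by dominated convergence. Using \eqref{eq:young} and \eqref{eq:kernel}, we find an exponent $L$ such that
\begin{equation}\label{eq:main-energy}
\int\omega A\nabla_vu\cdot\nabla_vu\le CD_M+C\int_{\T^n}\Big(\int_{v_n<0}|u(q,0,v)|\,|v_n|\jv^L\,dv\Big)^2dq .
\end{equation}

\emph{Step 3: absorption.} Let $\eta>0$. By Cauchy--Schwarz, the square in \eqref{eq:main-energy} is at most
\[
\int_{v_n<0}u^2\big(\eta v_n^2+C_\eta|v_n|^3\jv^{L'}\big)\,dv\ \cdot\int_{\R^n}\frac{\jv^{2L}\,dv}{\eta+C_\eta|v_n|\jv^{L'}} .
\]
The second factor is at most $(\eta C_\eta)^{-1/2}\int|v_n|^{-1/2}\jv^{2L-L'/2}\,dv$, which is less than $1$ if $L'$ and $C_\eta$ are large. The term containing $C_\eta$ is controlled by \eqref{eq:out}. By \eqref{eq:trace},
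\[
\int_\gamma u^2v_n^2\le C\|\nabla_vu\|_{N_0}^2+CD_M,
\]
where $N_0$ depends only on the growth of $A$ and $B$. We choose $N_1=m+2\max(N,N_0)$. For small $\eta$, the gradient term is then absorbed by the left side of \eqref{eq:main-energy}, which is finite since $u\in\cX$.
\end{proof}

\subsection{Smoothness in the tangential variables}
For a multi-index $\bm$ in the variables $p=(q,v')$, let $|\bm|_{v'}$ be the number of $v'$-derivatives, and let $[\bm]=|\bm|+|\bm|_{v'}$. Since $[\partial_{v_i},Y]=\partial_{x_i}$, the commutator $[\partial_p^{\bm},P]f$ is a sum of terms of the form
\begin{equation}\label{eq:comm}
\ddiv(A'\nabla_v\partial_p^{\bm'}f),\qquad B'\cdot\nabla_v\partial_p^{\bm'}f,\qquad c'\,\partial_p^{\bm'}f,\qquad\text{with }[\bm']<[\bm].
\end{equation}
Here $A',B'$ are multiples of derivatives of $A,B$, and $c'$ is a constant.

\begin{proposition}\label{prop:tan}
Let $f$ be a weak solution of \eqref{eq:PDE}, \eqref{eq:BC}. Then $g^*:=\cK f+g$ is smooth on $\gamma_-\cup\gamma_0$, and its derivatives decay rapidly in $v$, locally uniformly in $q$. For every $\bm$ we have $\partial_p^{\bm}f\in\cX_\loc$ and
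\begin{equation}\label{eq:diffBC}
\partial_p^{\bm}f=\alpha\cR\partial_p^{\bm}f+(-1)^{|\bm|_{v'}}\beta\cB\partial_p^{\bm}f+\partial_p^{\bm}g^*\quad\text{on }\gamma_-.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: derivatives in $q$.} Consider the statement
\[
(S_s):\qquad\Lambda^s(\zeta f),\ \nabla_v\Lambda^s(\zeta f)\in\cH\quad\text{for every cutoff }\zeta .
\]
It holds for $s=0$. Assume it for some $s\geq0$. Since $P(\zeta f)=\zeta F+fY\zeta$, it implies $\Lambda^s(\zeta f)\in\cX$. By Lemma \ref{lem:transfer}, $\Lambda^{s+\delta}(\zeta f)\in\cH$ for every cutoff.

Let $\Lambda_\eps=\Lambda^{s+\delta}\langle\eps D_q\rangle^{-1}$ and $u_\eps=\Lambda_\eps(\zeta f)$. For fixed $\eps$, the order of $\Lambda_\eps$ is less than $s$, so $u_\eps\in\cX$. The operator $\Lambda_\eps$ commutes with $Y$, $\cR$ and $\cB$. Hence $u_\eps$ satisfies the hypotheses of Lemma \ref{lem:cacc} with $(\alpha_1,\alpha_2)=(\alpha,\beta)$ and
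\begin{gather*}
G=[\Lambda_\eps,A]\nabla_v(\zeta f),\qquad H=[\Lambda_\eps,B]\cdot\nabla_v(\zeta f)+\Lambda_\eps(\zeta F+fY\zeta),\\
h=[\Lambda_\eps,\cK](\zeta f)+\Lambda_\eps(\zeta g).
\end{gather*}
For a smooth function $c(q)$, the commutator $[\Lambda_\eps,c]$ maps $H^s(\T^n)$ to $L^2(\T^n)$ uniformly in $\eps$, with norm bounded by finitely many derivatives of $c$. Applying this for fixed $(x_n,v)$, we see that $u_\eps,G,H$ are bounded in $\cH$. Applying it for fixed $(v,v_*)$ and using \eqref{eq:kernel}, we get
\[
\|[\Lambda_\eps,\cK](\zeta f)(\cdot,v)\|_{L^2_q}\le C\jv^{-N}\int\|\zeta f(\cdot,0,v_*)\|_{H^s_q}\,|v_{*n}|\langle v_*\rangle^M\,dv_* .
\]
The integral is finite by \eqref{eq:trace} for $\Lambda^s(\zeta f)$. So $\nabla_vu_\eps$ is bounded in $\cH$, and $(S_{s+\delta})$ follows as $\eps\to0$.

Thus $(S_s)$ holds for all $s$. By \eqref{eq:trace}, \eqref{eq:kernel} and Sobolev embedding in $q$, the function $g^*$ has the stated properties. This proves the proposition when $|\bm|_{v'}=0$.

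\emph{Step 2: derivatives in $v'$.} We argue by induction on $[\bm]$. Let $\partial_p^{\bm}=\partial_{v_i}\partial_p^{\bm_0}$ with $i<n$, and put $u=\zeta\partial_p^{\bm_0}f\in\cX$. By \eqref{eq:comm} and the induction hypothesis, $Pu=\ddiv G+H$ with $G,H,\partial_{v_i}G,\partial_{v_i}H\in\cH$. Also $\partial_{x_i}u\in\cH$, because $[\bm_0]+1<[\bm]$.

For $0<\eps<1$ define
\[
D_\eps u=\frac{u(v+\eps e_i)-u(v-\eps e_i)}{2\eps},\qquad\bar u=\frac{u(v+\eps e_i)+u(v-\eps e_i)}2 .
\]
Then $D_\eps(uw)=\bar uD_\eps w+\bar wD_\eps u$, $D_\eps\cR=\cR D_\eps$, and $D_\eps\cB=-\cB D_\eps$. Let $\bar P$ be the operator with coefficients $\bar A,\bar B$. These satisfy our assumptions uniformly in $\eps$, and
\[
\bar PD_\eps u=\ddiv\big(D_\eps G+D_\eps A\,\nabla_v\bar u\big)+D_\eps H+D_\eps B\cdot\nabla_v\bar u-\partial_{x_i}\bar u .
\]
The sources and $D_\eps u$ itself are bounded in $\cH$. The boundary condition for $D_\eps u$ is that of $u$ with the sign of the bounce-back term reversed, and with datum $\zeta D_\eps\partial_p^{\bm_0}g^*$. This datum vanishes if $\alpha+\beta=1$. Lemma \ref{lem:cacc}, with $\cK=0$, bounds $\nabla_vD_\eps u$ in $\cH$. Letting $\eps\to0$ gives $\partial_{v_i}u\in\cX$ and \eqref{eq:diffBC}.
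\end{proof}

\section{Scale invariant estimates}\label{sec:scale}

We now pass from the energy space to pointwise bounds. Their exponent is far from optimal. What matters is that it does not deteriorate under tangential differentiation.

\begin{proposition}\label{prop:conormal}
Every weak solution of \eqref{eq:PDE}, \eqref{eq:BC} is smooth away from $\gamma_0$ and belongs to $\cA^{-3/2}$ in each chart.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:away}, $f$ is smooth away from $\gamma_-\cup\gamma_0$. Since $g^*$ is smooth, the boundary condition shows that the trace on $\gamma_-$ is smooth. A second application of the lemma gives smoothness away from $\gamma_0$.

By Proposition \ref{prop:tan} and Sobolev embedding in $p$, each $\partial_p^{\bm}f(p,\cdot,\cdot)$ is bounded in $L^2_{x_n}H^1_{v_n}$, locally uniformly in $p$. Hence, for small $\varrho$,
\begin{equation}\label{eq:L2}
\iint_{r\le\varrho}|\partial_p^{\bm}f(p,x_n,v_n)|^2\,dx_n\,dv_n\le C\varrho .
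\end{equation}
For $p_0=(t_0,x_0',v_0')$ in a compact set and small $\varrho$, define
\[
\Psi(t,x,v)=\big(t_0+\varrho^2t,\ x_0'+\varrho^2tv_0'+\varrho^3x',\ \varrho^3x_n,\ v_0'+\varrho v',\ \varrho v_n\big).
\]
This map preserves $\{x_n>0\}$, $\gamma_\pm$ and $\gamma_0$. Moreover $\varrho^2(Pu)\circ\Psi=P_\Psi(u\circ\Psi)$, where $P_\Psi$ has coefficients $A\circ\Psi$ and $\varrho B\circ\Psi$. On bounded sets these are elliptic and smooth, uniformly in $p_0$ and $\varrho$. We claim that, for every compact $K\subset\{x_n\ge0\}\setminus\gamma_0$ and all $\bm,l$,
\begin{equation}\label{eq:claim}
\|(\partial_p^{\bm}f)\circ\Psi\|_{C^l(K)}\le C\varrho^{-3/2}.
\end{equation}
The $L^2$ norm on bounded sets has this bound by \eqref{eq:L2}, since $dx_n\,dv_n$ scales like $\varrho^4$.

First suppose that $K\cap\gamma_-=\emptyset$, and argue by induction on $[\bm]$. The terms \eqref{eq:comm} contain at most two $v$-derivatives of functions $\partial_p^{\bm'}f$ with $[\bm']<[\bm]$. After rescaling and multiplication by $\varrho^2$, they are $O(\varrho^{-3/2})$ in every $C^{l'}$ norm on a neighborhood of $K$. Lemma \ref{lem:away} then gives \eqref{eq:claim}.

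Evaluating \eqref{eq:claim} at $(t,x,v')=0$, $v_n=-1$, we find for all $\bm$ and $j$
\[
|\partial_p^{\bm}\partial_{v_n}^jf|\le C|v_n|^{-3/2-j}\quad\text{on }\gamma_+,
\]
for small $|v_n|$ and locally uniformly in $p$. These bounds are invariant under $v'\mapsto-v'$. By \eqref{eq:diffBC} they therefore hold on $\gamma_-$ too. It follows that the incoming trace of $(\partial_p^{\bm}f)\circ\Psi$ is $O(\varrho^{-3/2})$ in every $C^{l'}$ norm on compact subsets of $\gamma_-$. The same induction now proves \eqref{eq:claim} for all $K$.

Finally, take $K=\{(t,x',v')=0,\ r=1\}$. Then \eqref{eq:claim} is \eqref{eq:Amu} with $\mu=-3/2$.
\end{proof}

\section{The model problem in the half-plane}\label{sec:model}

In this section the variables are $(y,w)$ with $y\ge0$, in place of $(x_n,v_n)$. We study
\[
L=w\partial_y-\partial_w^2,\qquad B_\kappa u(w)=u(0,w)-\kappa u(0,-w)\quad(w>0),\qquad|\kappa|\le1 .
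\]
The definitions of $\cA^\mu$ and of log-homogeneous functions apply to functions of $(p,w)$, $w>0$, in the obvious way.

Let $r=(y^2+w^6)^{1/6}$, $\Sigma=\{r=1\}$, and $\mathbb A_s=\{1/s\le r\le s\}$. Apply Lemma \ref{lem:away} with $n=1$, first away from $\gamma_-$ and then everywhere. For smooth $u$ this gives
\begin{equation}\label{eq:annulus}
\|u\|_{C^l(\mathbb A_2)}\le C\big(\|u\|_{L^\infty(\mathbb A_4)}+\|Lu\|_{C^{l'}(\mathbb A_4)}+\|B_\kappa u\|_{C^{l'}([1/4,4])}\big).
\end{equation}

\subsection{Homogeneous solutions}
For $\lambda\in\C$, let $\cS^\lambda$ be the space of homogeneous functions of $(y,w)$ of degree $\lambda$. By definition they are smooth up to $y=0$ for $w\neq0$. We identify $\cS^\lambda$ with $C^\infty(\Sigma)$ by restriction and write $|u|_l=\|u\|_{C^l(\Sigma)}$. Then $L:\cS^\lambda\to\cS^{\lambda-2}$ is a differential operator on $\Sigma$ that depends polynomially on $\lambda$.

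\begin{lemma}\label{lem:ode}
For every $\lambda\in\C$, the map
\[
\mathcal T(\lambda):\cS^\lambda\to\cS^{\lambda-2}\times\C,\qquad u\mapsto(Lu,u(0,-1)),
\]
is bijective. Its inverse is entire in $\lambda$, and $|u|_l\le C(|Lu|_{l'}+|u(0,-1)|)$ locally uniformly in $\lambda$. The function $\phi_\lambda=\mathcal T(\lambda)^{-1}(0,1)$ satisfies
\begin{equation}\label{eq:K}
\phi_\lambda(0,1)=K(\lambda):=2\cos\tfrac{\pi(\lambda+1)}3 .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=y^{\lambda/3}\psi(s)$ and $Lu=-y^{(\lambda-2)/3}h(s)$, with $s=wy^{-1/3}$. Then
\begin{equation}\label{eq:ode}
\psi''+\tfrac13s^2\psi'-\tfrac\lambda3s\psi=h .
\end{equation}
The function $u$ is smooth up to $y=0$ exactly when $\psi$ has termwise differentiable expansions $|s|^\lambda\sum_jc_j|s|^{-3j}$ at $s=\pm\infty$. For $h=0$, \eqref{eq:ode} is Kummer's equation in the variable $-s^3/9$. At each end it has a basis of solutions
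\[
\psi_1\sim|s|^\lambda\big(1+c_1|s|^{-3}+\cdots\big),\qquad\psi_2\sim e^{-s^3/9}|s|^{-\lambda-2}\big(1+d_1|s|^{-3}+\cdots\big),
\]
with termwise differentiable expansions \cite[\S2.7, \S13.7]{DLMF}. Their Wronskian $W$ is a multiple of $e^{-s^3/9}$.

\emph{Injectivity.} At $-\infty$ the solution $\psi_2$ grows exponentially. So a solution of $Lu=0$ that is homogeneous and bounded on $\Sigma$ corresponds to $u(0,-1)\psi_1$.

\emph{Surjectivity.} Near $(0,\pm1)$, formally
\[
L\sum_jc_jy^j|w|^{\lambda-3j}=\sum_j\big(\pm(j+1)c_{j+1}-(\lambda-3j)(\lambda-3j-1)c_j\big)y^j|w|^{\lambda-3j-2}.
\]
Thus the equation can be solved to infinite order at both ends, with any $c_0$. By Borel's lemma we may assume that $h$ is a Schwartz function and that the prescribed value $u(0,-1)$ is zero. Using the basis at $-\infty$, put
\[
\psi(s)=-\psi_1(s)\int_{-\infty}^s\frac{\psi_2h}W+\psi_2(s)\int_{-\infty}^s\frac{\psi_1h}W .
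\]
This solves \eqref{eq:ode} on $\R$. It decays rapidly at $-\infty$ with all its derivatives, because $e^{(\sigma^3-s^3)/9}\le1$ for $\sigma\le s$. Using the basis at $+\infty$, the function
\[
\psi_1(s)\int_s^\infty\frac{\psi_2h}W+\psi_2(s)\int_0^s\frac{\psi_1h}W
\]
is a solution that decays rapidly at $+\infty$ with all its derivatives. It differs from $\psi$ by a combination of $\psi_1$ and $\psi_2$, and at $+\infty$ both of these have an admissible expansion. Hence $u\in\cS^\lambda$.

\emph{Dependence on $\lambda$.} For $\lambda$ in a compact set, \eqref{eq:annulus} with $\kappa=0$ gives $|u|_l\le C(|u|_0+|Lu|_{l'})$, since $u(0,w)=u(0,1)w^\lambda$. By Arzel\`a--Ascoli and injectivity, $|u|_0$ may be replaced by $|u(0,-1)|$, after increasing $l'$. This bound and the identity
\[
\mathcal T(\lambda)^{-1}-\mathcal T(\lambda_0)^{-1}=\mathcal T(\lambda)^{-1}\big(\mathcal T(\lambda_0)-\mathcal T(\lambda)\big)\mathcal T(\lambda_0)^{-1}
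\]
show that the inverse is continuous, and then complex differentiable.

For $0<\lambda<\frac12$, \eqref{eq:K} is the connection formula for Kummer functions in \cite[(3.34), (3.35)]{HJV14}, see also \cite[Lemma 5.1]{KW26c}. Both sides are entire, so it holds for all $\lambda$.
\end{proof}

We have $\phi_0=1$ and $\phi_1=-w$. In contrast, $\phi_2(0,w)$ equals $w^2$ for $w<0$ and $-2w^2$ for $w>0$, so $\phi_2$ is not a polynomial. The zeros of $K(\lambda)-\kappa$ are real and simple. They form the set
\[
Z_\kappa=\{\lambda(\kappa),\,4-\lambda(\kappa)\}+6\mathbb Z ,
\]
which does not meet $(-2,0)$.

\begin{lemma}\label{lem:res}
For $\lambda\notin Z_\kappa$, $f\in\cS^{\lambda-2}$ and $h\in\C$, the problem $Lu=f$, $B_\kappa u=hw^\lambda$ has a unique solution $u=\mathcal G_\kappa(\lambda)(f,h)\in\cS^\lambda$. The family $\mathcal G_\kappa$ is meromorphic, with simple poles on $Z_\kappa$, and its residue at $\nu$ takes values in $\C\phi_\nu$. If $\re\lambda$ stays bounded and $|\im\lambda|$ is large, then
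\begin{equation}\label{eq:poly}
|u|_l\le C|\lambda|^{l'}\big(|f|_{l'}+|h|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_f=\mathcal T(\lambda)^{-1}(f,0)$. By Lemma \ref{lem:ode}, the only solution is
\[
u=u_f+\frac{h-u_f(0,1)}{K(\lambda)-\kappa}\,\phi_\lambda .
\]
This proves everything except \eqref{eq:poly}. For bounded $\re\lambda$, \eqref{eq:annulus} yields
\[
\|u\|_{C^l(\mathbb A_2)}\le C|u|_0+C\langle\lambda\rangle^{l'}\big(|f|_{l'}+|h|\big),
\]
with $C$ independent of $\im\lambda$. Since $(3y\partial_y+w\partial_w)u=\lambda u$, we have $|\lambda||u|_0\le C\|u\|_{C^1(\mathbb A_2)}$. For large $|\lambda|$ the term $C|u|_0$ can therefore be absorbed.
\end{proof}

\subsection{Expansions}
We now let functions depend on the parameter $p$ as well. The operators $L$, $B_\kappa$ and $\mathcal G_\kappa$ act for each fixed $p$ and commute with $\partial_p$.

\begin{proposition}\label{prop:mellin}
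Let $u\in\cA^{-3/2}$ and $\mu>-\frac32$. Let $S\subset[0,\mu)$ be a finite set that contains $Z_\kappa\cap[0,\mu)$. Suppose that
\[
Lu-\sum_{\nu\in S}F_\nu\in\cA^{\mu-2},\qquad B_\kappa u-\sum_{\nu\in S}h_\nu\in\cA^\mu,
\]
where $F_\nu$ and $h_\nu$ are log-homogeneous of degrees $\nu-2$ and $\nu$. Then there are log-homogeneous functions $u_\nu$ of degree $\nu$ such that
\[
u-\sum_{\nu\in S}u_\nu\in\cA^{\mu'}\ \text{ for all }\mu'<\mu,\qquad Lu_\nu=F_\nu,\qquad B_\kappa u_\nu=h_\nu .
\]
Moreover:
\begin{itemize}
\item[(a)] if $\nu\notin Z_\kappa$ and $F_\nu,h_\nu$ are homogeneous, then $u_\nu$ is homogeneous;
\item[(b)] if $F_\nu=0$ and $h_\nu=0$, then $u_\nu=c(p)\phi_\nu$ with $c$ smooth, and $c=0$ unless $\nu\in Z_\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Multiply $u$ by a cutoff $\chi(r)$ that equals $1$ near $0$. This does not affect the hypotheses. Define the Mellin transform
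\[
\hat u(\lambda)(p,y,w)=\int_0^\infty u(p,s^3y,sw)\,s^{-\lambda-1}\,ds\ \in\cS^\lambda .
\]
It is the Fourier--Laplace transform in $\log r$. For a function in $\cA^{\mu}$ supported in small $r$, it is holomorphic in $\{\re\lambda<\mu\}$. It decays rapidly as $|\im\lambda|\to\infty$, locally uniformly in $\re\lambda$, together with all derivatives in $p$ and along $\Sigma$. The transform of $\chi$ times a log-homogeneous function of degree $\nu$ extends to $\C$ with the same decay and a single pole, at $\nu$. That pole is simple if there are no logarithms.

For $\re\lambda<-\frac32$ we have $L\hat u(\lambda)=\widehat{Lu}(\lambda-2)$ and $B_\kappa\hat u(\lambda)=\widehat{B_\kappa u}(\lambda)$. Hence, away from $Z_\kappa$,
\[
\hat u(\lambda)=\mathcal G_\kappa(\lambda)\big(\widehat{Lu}(\lambda-2),\ \widehat{B_\kappa u}(\lambda)(1)\big).
\]
The right side is meromorphic in $\{-2<\re\lambda<\mu\}$, with poles only in $S$. By \eqref{eq:poly} it decays rapidly in vertical strips. In the inversion formula
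\[
u=\frac1{2\pi i}\int_{\re\lambda=-7/4}\hat u(\lambda)\,d\lambda
\]
we move the contour to $\re\lambda=\mu'$, with $\mu'<\mu$ to the right of $S$. The new integral lies in $\cA^{\mu'}$. The poles contribute $u_\nu=-\operatorname{Res}_{\lambda=\nu}\hat u(\lambda)$. This function is log-homogeneous, because $\hat u(\lambda)$ is $r^\lambda$ times a meromorphic function with values in $C^\infty(\Sigma)$.

Applying $L$ and $B_\kappa$ to the residue gives the equations for $u_\nu$. In case (a) the pole is at most simple. In case (b) it can come only from $\mathcal G_\kappa$, and Lemma \ref{lem:res} identifies the residue.
\end{proof}

\begin{remark}\label{rem:formal}
For every log-homogeneous $f$ of degree $\nu-2$ there is a log-homogeneous $u$ of degree $\nu$ with $Lu=f$ and $B_\kappa u=0$. Indeed, if $f=r^{\nu-2}(\log r)^j\psi$ with $\psi$ homogeneous of degree $0$, take
\[
u=\operatorname{Res}_{\lambda=\nu}\frac{j!}{(\lambda-\nu)^{j+1}}\,\mathcal G_\kappa(\lambda)(r^{\lambda-2}\psi,0).
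\]
\end{remark}

\section{Expansions and optimal regularity}\label{sec:main}

\subsection{Reduction to the model problem}
Let $a(p)=A_{nn}(t,x',0,v',0)>0$ and define
\[
u(p,y,w)=f\big(t,x',y/a(p),v',w\big).
\]
This substitution preserves the spaces $\cA^\mu$ and the log-homogeneous functions. It turns $\partial_{x_n}$ into $a\partial_y$, and $\partial_{p_i}$ into $\partial_{p_i}+(\partial_{p_i}\log a)\,y\partial_y$. Therefore $Pf=a(L-T)u$, where $T$ is a sum, with smooth coefficients, of the following operators:
\begin{itemize}
\item $y\partial_w^2$ and $w\partial_w^2$, which come from $A_{nn}-a$;
\item products of factors $\partial_{p_i}$ and $y\partial_y$ with at most one factor $\partial_w$.
\end{itemize}
Consequently $T$ maps $\cA^\mu$ to $\cA^{\mu-1}$. By Taylor's formula for its coefficients, it maps a log-homogeneous function of degree $\nu$ to an asymptotic sum of log-homogeneous functions of degrees $\nu-1+j$, $j\in\N_0$.

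Let a subscript $\pm$ on a function denote its even or odd part in $v'$, and put $\kappa_\pm=\alpha\pm\beta\in[-1,1]$. The operator $L$ does not involve $v'$, and the substitution is the identity on the wall. So \eqref{eq:PDE} and \eqref{eq:BC} become
\begin{equation}\label{eq:system}
Lu_\pm=(Tu+F/a)_\pm,\qquad B_{\kappa_\pm}u_\pm=g^*_\pm .
\end{equation}
Note that the normalization $a(p)$ may differ at $v'$ and $-v'$. No symmetry of $A$ in $v$ is needed.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Proposition \ref{prop:conormal}, $u\in\cA^{-3/2}$. Suppose that, for some $\mu\geq-\frac32$, the function $u$ is a finite sum of log-homogeneous terms with degrees in $\cE$, plus a remainder in $\cA^\mu$. The functions $F/a$ and $g^*$ are smooth, so their Taylor expansions have degrees in $\N_0\subset\cE$. Since $\cE+\N_0=\cE$, the right sides in \eqref{eq:system} satisfy the hypotheses of Proposition \ref{prop:mellin}, with $\mu+1$ in place of $\mu$ and with
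\[
S=\cE\cap[0,\mu+1)\supset Z_{\kappa_\pm}\cap[0,\mu+1).
\]
Hence $u$ has an expansion of the same kind with a remainder in $\cA^{\mu+1/2}$. Iterating gives remainders of arbitrarily high order. Terms of an asymptotic expansion are unique, so they do not depend on the stage of the iteration. Finally, a log-homogeneous term of degree $\nu>\mu$ belongs to $\cA^\mu$.
\end{proof}

\subsection{The first terms}
Write $u_\nu$ for the term of degree $\nu$. The function $Lu_\nu$ is the term of degree $\nu-2$ in $Tu+F/a$, and this involves only the $u_{\nu'}$ with $\nu'\le\nu-1$. Hence $Lu_\nu=0$ for $\nu<1$.

For $\nu\le1$, the boundary datum of $u_{\nu,\pm}$ is homogeneous. It can be nonzero only if $\nu\in\{0,1\}$ and $\alpha+\beta<1$. In that case $|\kappa_\pm|<1$, so $\nu\notin Z_{\kappa_\pm}$. By (a) and (b) of Proposition \ref{prop:mellin} and by Lemma \ref{lem:ode}, $u_{\nu}$ is therefore a multiple of $\phi_\nu$ for $\nu<1$.

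In particular $u_0=f_0(p)$. Then $Tu_0$ is smooth and has no term of degree $-1$. So $Lu_1=0$, and the same reasoning gives $u_1=f_1(p)w$. We conclude that, for some $\eps>0$,
\begin{equation}\label{eq:first}
u=f_0(p)+f_1(p)\,w+\sum_{\pm\,:\ 0<\lambda_\pm<1}c_\pm(p)\,\phi_{\lambda_\pm}(y,w)+R,\qquad R\in\cA^{1+\eps}.
\end{equation}
All the coefficients are smooth, $c_+$ is even in $v'$, and $c_-$ is odd.

Now let $\beta=1$. Then $\kappa_\pm=\pm1$, $\lambda_+=0$, $\lambda_-=1$, and $\cE=\N_0$. The sum in \eqref{eq:first} is empty, and by (b) the function $f_0$ is even and $f_1$ is odd. The function $T(f_0+f_1w)+F/a$ is smooth. Let $\ell(p)$ be its value at $y=w=0$. Then
\[
Lu_{2,\pm}=\ell_\pm,\qquad B_{\pm1}u_{2,\pm}=0 .
\]
Since $K(2)=-2\neq\pm1$, the solutions are homogeneous by (a), and unique by Lemma \ref{lem:res}. The function $w^2/2$ satisfies $L(w^2/2)=-1$ and $B_1(w^2/2)=0$. The function
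\begin{equation}\label{eq:Theta}
\Theta=\tfrac12w^2+\phi_2\qquad\text{satisfies}\qquad L\Theta=-1,\quad\Theta(0,w)=-\tfrac32w|w|,
\end{equation}
and so $B_{-1}\Theta=0$. Therefore, for bounce-back,
\begin{equation}\label{eq:second}
u=f_0+f_1w-\tfrac12\ell_+w^2-\ell_-\Theta+R,\qquad R\in\cA^{\mu}\ \text{ for all }\mu<3 .
\end{equation}

\begin{remark}\label{rem:jump}
Suppose that the wall is locally flat, $A=I$, $B=0$ and $F=0$. Then $T=-(\partial_t+v'\cdot\nabla_{x'}-\Delta_{v'})$. Since $f_0$ is even, $\ell_-=-v'\cdot\nabla_{x'}f_0$. By \eqref{eq:Theta} and \eqref{eq:second}, on the wall
\[
\lim_{v_n\nearrow0}\partial_{v_n}^2f-\lim_{v_n\searrow0}\partial_{v_n}^2f=6\,v'\cdot\nabla_{x'}f\big|_{\gamma_0}.
\]
\end{remark}

\subsection{H\"older regularity}

\begin{lemma}\label{lem:holder}
If $R\in\cA^\lambda$ with $0<\lambda<1$, then $R\in C^\lambda$ locally near $\gamma_0$. If $R\in\cA^2$, then $R\in C^{1,1}$ locally near $\gamma_0$, and $D_v^2R$ and $YR$ are locally bounded.
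\end{lemma}

\begin{proof}
Let $d=d(z,z_1)$ be small and let $r_1$ be the value of $r$ at $z_1$. Then
\[
|q-q_1|\le Cd^2,\qquad|v-v_1|\le d,\qquad|x_n-x_{1,n}|\le d^3+r_1d^2 .
\]
Fix a large constant $C_0$. If $r_1\le C_0d$, then $r\le Cd$ at both points. The claims then follow from $|R|\le Cr^\lambda$ in the first case, and from $|R|\le Cr^2$ and $|\nabla_vR|\le Cr$ in the second.

If $r_1>C_0d$, we move from $z_1$ to $z$ along a segment in $v$ followed by a segment in $(t,x)$. On this path $r$ is comparable to $r_1$. In the first case,
\[
|R(z)-R(z_1)|\le C\big(r_1^{\lambda-1}d+r_1^\lambda d^2+r_1^{\lambda-3}\,r_1d^2\big)\le Cd^\lambda .
\]
In the second case, $|D_v^2R|+|\partial_qR|\le C$ and $|\partial_{x_n}R|\le C/r_1$, which give the error $Cd^2$. The same bounds control $D_v^2R$ and $YR$.
\end{proof}

\begin{proof}[Proof of the regularity assertions in Theorems \ref{thm:bb} and \ref{thm:gen}]
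Smoothness away from $\gamma_0$ was shown in Proposition \ref{prop:conormal}. Near $\gamma_0$ we distinguish the three cases of Theorem \ref{thm:gen}.

If $\alpha+\beta<1$, then $|\kappa_-|\le\kappa_+<1$, so $0<\lambda_+\le\lambda_-<1$. By \eqref{eq:first}, $f-f_0\in\cA^{\lambda_+}$.

If $\alpha+\beta=1$ and $0<\beta<1$, then $\lambda_+=0$ and $0<\lambda_-<1$. By \eqref{eq:first}, $f-f_0\in\cA^{\lambda_-}$.

If $\beta=1$, then \eqref{eq:second} gives $f-f_0-f_1v_n\in\cA^2$.

In each case Lemma \ref{lem:holder} applies. Every step of the argument is a linear estimate that involves finitely many of the seminorms of $f,\nabla_vf,F,g$, and the gradient is bounded by Lemma \ref{lem:cacc} applied to $\zeta f$. This gives the estimate in Theorem \ref{thm:gen}. Theorem \ref{thm:bb} is the case $\alpha=0$, $\cK=(1-\beta)\cN$, $g=0$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of the optimality in Theorems \ref{thm:bb} and \ref{thm:gen}]
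Fix any boundary chart, and let $c(p)\not\equiv0$ be smooth with compact support. In the three cases of Theorem \ref{thm:gen} we put
\[
u^{(0)}=c\,\phi_{\lambda_+}\ \ (c\text{ even}),\qquad u^{(0)}=c\,\phi_{\lambda_-}\ \ (c\text{ odd}),\qquad u^{(0)}=c\,\Theta\ \ (c\text{ odd}),
\]
respectively. Let $\nu$ be the degree of $u^{(0)}$. In each case $Lu^{(0)}$ is smooth and $B_{\kappa_\pm}u^{(0)}_\pm=0$.

By Remark \ref{rem:formal}, we can successively choose log-homogeneous functions $u^{(j)}$ of degree $\nu+j$ such that $B_{\kappa_\pm}u^{(j)}_\pm=0$ and $Lu^{(j)}$ is the term of degree $\nu+j-2$ in $T(u^{(0)}+\dots+u^{(j-1)})$. Their supports in $p$ lie in that of $c$. As in Borel's lemma, let
\[
u=\sum_{j\ge0}\chi(r/\eps_j)\,u^{(j)},
\]
where $\eps_j\to0$ so fast that $u-\sum_{j<J}u^{(j)}\in\cA^{\nu+J-1}$ for all $J$.

Then $(L-T)u-Lu^{(0)}$ belongs to every $\cA^\mu$, so it is smooth up to and including $\gamma_0$. Since $r$ is even in $w$, we have $B_{\kappa_\pm}u_\pm=0$. The corresponding function $f$ is continuous and compactly supported, and $\nabla_vf\in L^2$ because $\nu>0$. The source $F=Pf$ is smooth, and $f=\alpha\cR f+\beta\cB f$ on $\gamma_-$. All $q$-derivatives of $f$ are bounded, so $g=-\cK f$ is smooth and decays rapidly. Thus $f$ is a weak solution of \eqref{eq:PDE}, \eqref{eq:BC} with admissible data.

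Take $p$ with $c(p)\neq0$. In the first two cases, $f=c(p)|v_n|^\nu+o(|v_n|^\nu)$ on $\gamma_+$ as $v_n\to0$, so $f$ has no better H\"older exponent than $\nu$. In the third case, \eqref{eq:Theta} shows that $\partial_{v_n}^2f$ has the one-sided limits $\pm3c(p)$ on the wall.

It remains to achieve $g=0$ when $\cK$ is a multiple of $\cN$, as in Theorem \ref{thm:bb}. Let $J_f(q)$ be the outgoing mass flux of $f$, which is smooth and compactly supported. Choose a smooth function $\psi$, supported in small $x_n$ and in a compact set of velocities with $v_n\ne0$, such that $J_\psi=1$ and $\psi=\alpha\cR\psi+\beta\cB\psi$ on $\gamma_-$. To do so, prescribe $\psi$ for $v_n<0$ and define it for $v_n>0$ by this identity. Then $f-J_f\psi$ has zero flux, so $\cN(f-J_f\psi)=0$. It solves the problem with $g=0$ and a smooth source, and it has the same singularity as $f$.
\end{proof}

\end{document}
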